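\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,url}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{\bf Example}
\numberwithin{equation}{section}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Hypergeometric Ramanujan points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from recent theorems on periods that a hypergeometric series with lower parameters~$1$ gives a formula for a power of $\pi$ at an algebraic point exactly when its motive has a Hodge class there. Only finitely many such points have a given degree. We then show, assuming the Riemann hypothesis for number fields, that a family of series for $1/\pi^k$ with $k\ge2$ has only finitely many points with an absolute Hodge class, all degrees taken together. Standard conjectures thus leave finitely many formulas for $1/\pi^2$ in each family, against infinitely many for $1/\pi$.
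\end{abstract}

\maketitle

The first power of $\pi$ is the generous one.

\section{Introduction and statement of results}
\label{sec1}

Ramanujan's paper \cite{Ra} contains seventeen series for $1/\pi$, among them
\begin{equation}
\label{ra}
\sum_{n=0}^\infty\frac{(\frac12)_n^3}{n!^3}\,\frac{42n+5}{64^n}=\frac{16}{\pi},
\end{equation}
where $(s)_n=\Gamma(s+n)/\Gamma(s)$. Almost ninety years later Guillera \cite{Gu1} proved that
\begin{equation}
\label{gu}
\sum_{n=0}^\infty\frac{(\frac12)_n^5}{n!^5}\,\frac{20n^2+8n+1}{(-4)^n}=\frac{8}{\pi^2}.
\end{equation}
Gourevich then found the formula
\begin{equation}
\label{go}
\sum_{n=0}^\infty\frac{(\frac12)_n^7}{n!^7}\,\frac{168n^3+76n^2+14n+1}{64^n}=\frac{32}{\pi^3},
\end{equation}
which has since been proved by Au \cite{Au}. All three have the form
\begin{equation}
\label{form}
\sum_{n=0}^\infty\frac{(\frac12)_n\,(s_1)_n(1-s_1)_n\dotsb(s_k)_n(1-s_k)_n}{n!^{2k+1}}\,P(n)\,z^n=\frac{\alpha}{\pi^k},
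\end{equation}
with rational $s_i$, algebraic $z$ and $\alpha\ne0$, and a polynomial $P$ with algebraic coefficients.

For $k=1$ the supply is endless. Singular moduli produce such formulas \cite{BB}, and modular transformations, like those organized by Cooper and Zudilin \cite{CZ}, turn one formula into another. For $k\ge2$ there is no modular parameterization, and long computer searches have produced only short lists \cite{AG,CG}. This raises two questions. What makes a formula \eqref{form} exist? How many are there?

Our answers are as follows.
\begin{enumerate}[(1)]
\item A formula exists exactly when the hypergeometric motive at $z$ has a Hodge class. The order of the series then determines the power of $\pi$ (Theorem~\ref{t1}).
\item In each family, finitely many $z$ of any given degree occur. In particular, the list of rational series is finite (Theorem~\ref{t2}).
\item Let $k\ge2$, and assume the Riemann hypothesis for Dedekind zeta functions (ERH). Then only finitely many algebraic $z$ carry an absolute Hodge class (Theorem~\ref{t3}).
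\end{enumerate}

These statements have different foundations. The first two are deduced from two theorems in preprints of OpenAI from December 2026, quoted as Theorem~\ref{OA}. To our knowledge the preprints have not been refereed. The third statement is the main work of this paper and does not use them. We do not prove that the Hodge classes in (1) are absolute, although the Hodge conjecture implies it. So the finiteness of the set of \emph{all} formulas \eqref{form} in a family with $k\ge2$ is conditional on this and on ERH. A proof of ERH has also been announced by OpenAI (see \cite[\S8]{Fe}), but we keep it as an explicit hypothesis.

That formulas for $1/\pi^2$ should reflect a splitting of the motive was proposed, and tested numerically, by Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ}. The expansion \eqref{exp} below has the shape predicted by Guillera \cite{Gu2} and used in the searches of \cite{AG}. Statement (3) belongs to the Zilber--Pink conjecture for Hodge loci. There the results of Baldi, Klingler and Ullmo \cite{BKU} concern components of positive dimension and leave isolated points open.

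The proof of (3) follows the strategy of Pila and Zannier \cite{PZ}. Its height bound uses the $G$-function method of Bombieri and Andr\'e \cite{An}, in the way developed by Daw and Orr \cite{DO}, Papas \cite{Pa} and Urbanik \cite{Ur}. For abelian varieties the strategy also relies on the isogeny estimates of Masser and W\"ustholz, which are not available for our motives. In their place we bound the size of a Hodge class by two Frobenius elements, selected with a lemma of Faltings \cite{Fa}.

Section~\ref{sec2} introduces the motives. The three theorems are stated in Sections \ref{sec3}, \ref{sec4} and~\ref{sec5}, and proved in Sections \ref{sec6} and~\ref{sec7}. Examples and consequences follow in Sections \ref{sec8} and~\ref{sec9}.

\section{Definitions and background information}
\label{sec2}

Fix $m\ge2$ and rational numbers $a_1,\dots,a_m$ in $(0,1)$, with least common denominator $N$. Put $w=m-1$, $E=\Q(e^{2\pi i/N})$, $\varphi=[E:\Q]$, $\theta=z\,\d/\d z$ and $U=\mathbb P^1\setminus\{0,1,\infty\}$. Let
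$$
A(x)=\prod_{i=1}^m\frac{\Gamma(a_i+x)}{\Gamma(a_i)\Gamma(1+x)}
\quad\text{and}\quad
F(z)=\sum_{n=0}^\infty A(n)z^n .
$$
The parameters are \emph{of Ramanujan type} if $m=2k+1$ and they are $\frac12,s_1,1-s_1,\dots,s_k,1-s_k$.

An algebraic number $z\in U$ is a \emph{Ramanujan point} if some branch of $F$ satisfies
\begin{equation}
\label{id}
P(\theta)F(z)=\frac{\alpha}{\pi^j}
\quad\text{with}\quad P\in\Qb[x],\quad\alpha\in\Qb^\times,\quad j\in\Z .
\end{equation}
For the principal branch and $|z|<1$ the left-hand side is $\sum A(n)P(n)z^n$. The definition also covers divergent series.

For $z\in U$, let $X_z$ be the smooth affine variety of dimension $w$ given by
$$
t_1\dotsb t_m=z,\qquad t_i=1-y_i^N,\qquad y_i\ne0 .
$$
For $u\in(\Z/N\Z)^\times$, let $a_i^{(u)}$ be the fractional part of $ua_i$, and set
$$
\omega_u=\prod_{i=1}^m y_i^{-Na_i^{(u)}}\;\frac{\d t_1}{t_1}\wedge\dots\wedge\frac{\d t_w}{t_w}.
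$$
The group $\mu_N^m$ acts on the $y_i$, and $\omega_u$ is an eigenform. Let $M_u\subset H^w(X_z,\C)$ be the eigenspace for its character. The sum of the $M_u$ is the complexification of a rational space $M=M_z$, cut out by an idempotent of $\Q[\mu_N^m]$. The group algebra acts on $M$ through $E$, and each $M_u$ is defined over $E$.

We write $\omega=\omega_1$ and $\omega_P=P(\theta)\omega$, where $\theta$ acts through the Gauss--Manin connection. For $|z|<1$, the torus $|t_i|=|z|^{1/m}$ lifts to a cycle $\gamma_0$ on $X_z$. The binomial theorem gives
\begin{equation}
\label{torus}
\int_{\gamma_0}\omega_P=(2\pi i)^wP(\theta)F(z).
\end{equation}
The other branches of $F$ come from the monodromy translates of $\gamma_0$.

\begin{Lemma}
\label{basic}
\begin{enumerate}[\upshape(i)]
\item $M$ is a variation of Hodge structure of weight $w$ on $U$, polarized by the intersection form $\langle\ ,\ \rangle$. Each $M_u$ has rank $m$ and Hodge numbers $h^{p,w-p}=1$ for $0\le p\le w$.
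\item For $0\le j\le w$, the classes $\omega_u,\theta\omega_u,\dots,\theta^j\omega_u$ form a basis of $\Fil^{w-j}M_u$ at every point of $U$.
\item The monodromy $\mathsf m_0$ around $0$ is one unipotent Jordan block on each $M_u$. The identity component of the Zariski closure of the monodromy group is semisimple and acts irreducibly on each $M_u$. For parameters of Ramanujan type, it acts on $M_u$ as $SO(B)$. Here $B$ is a flat nondegenerate symmetric form which does not vanish on the line $M_u^{k,k}$.
\item $M\otimes\Q_\ell$ is a lisse sheaf on $U$ over $\Z[e^{2\pi i/N},1/N\ell]$. At a point with $q$ elements, the characteristic polynomial of Frobenius lies in $\Z[X]$, does not depend on $\ell$, and has roots of absolute value $q^{w/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
These facts are standard. The system $M_u$ is the multiplicative convolution of the rank one systems $(1-t)^{-a_i^{(u)}}$. For its rank, irreducibility, local monodromy and purity, for the agreement of compactly supported and ordinary cohomology, and for (iv), see \cite[\S\S5.3, 8.4]{Ka1} and \cite[Ch.~8]{Ka2}. The Hodge numbers are in \cite{Fed}.

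Near any boundary point of $X_z$, some $t_i$ stays away from $1$. After eliminating this coordinate, $\omega_u$ is a bounded function times a product of logarithmic forms. Hence $\omega_u\in\Fil^w$. By \eqref{torus}, one period of $\omega_u$ solves an irreducible equation of order $m$ with no singularity on $U$. So $\omega_u,\dots,\theta^w\omega_u$ is everywhere a basis, and (ii) follows from Griffiths transversality.

The identity component is semisimple by Deligne's theorem. It contains $\mathsf m_0$, so it is irreducible on $M_u$. For parameters of Ramanujan type, let $\iota$ be the automorphism of $X_z$ that exchanges the coordinates attached to $s_i$ and $1-s_i$, for all $i$. It maps $M_u$ to $M_{-u}$. Take $B(\eta,\eta')=\langle\eta,\iota\eta'\rangle$. This form is symmetric, as $M_u$ is irreducible of odd rank, and it pairs $M_u^{p,q}$ with $M_u^{q,p}$. The group is $SO(B)$ by \cite[Theorem 6.5]{BH}.
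\end{proof}

For $0<|z|<1$ and a choice of $\log z$, put
$$
\Phi_P(x)=\sum_{n=0}^\infty A(n+x)P(n+x)z^{n+x}.
$$
The next lemma is also known (compare \cite{BV}); we include a short proof.

\begin{Lemma}
\label{frob}
There are flat cycles $\gamma_1,\dots,\gamma_w$ with coefficients in $E$ such that $\gamma_0,\dots,\gamma_w$ is a basis of the dual of $M_1$ and, for every $P$,
\begin{equation}
\label{periods}
\Phi_P(x)\equiv\sum_{r=0}^w(2\pi i)^{r-w}x^r\int_{\gamma_r}\omega_P\pmod{x^m}.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\Phi_1(x)=\sum_r\phi_r(z)x^r$. Then $\phi_0=F,\phi_1,\dots,\phi_w$ is a basis of solutions of the hypergeometric equation. For $0<z<1$, small $\varepsilon>0$ and $|x|<\varepsilon$, the residue theorem gives
$$
\Phi_1(x)-F(z)=\frac i2\int_{-\varepsilon-i\infty}^{-\varepsilon+i\infty}A(s)z^s\bigl(\cot\pi(s-x)-\cot\pi s\bigr)\,\d s .
$$
The integral converges for $|\arg z|<2\pi$. So $\phi_1,\dots,\phi_w$ are fixed by the monodromy $\mathsf m_1$ around $1$. By irreducibility, $F$ is not.

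Put $e_r=(2\pi i)^{w-r}\phi_r$. For $r\ge1$, the solution $e_r$ is therefore determined by the equations $\mathsf m_1e_r=e_r$ and $(\log\mathsf m_0)e_r=e_{r-1}$. The periods of $\omega$ over $E$-cycles form an $E$-structure on the solution space, stable under monodromy, and it contains $e_0$. By induction it contains every $e_r$. Now apply $P(\theta)$.
\end{proof}

We come to the external input for Theorems \ref{t1} and~\ref{t2}. Let $z$ be algebraic, and let $H=M_z\oplus H^1(\mathbb G_m)$. Let $G$ be the Mumford--Tate group of $H$. It is connected and reductive. Let $\per$ be the comparison isomorphism from the algebraic de Rham realization of $H$ to its Betti realization. The following is a special case of \cite[Theorem 7.3]{OA1} and \cite[Theorem 15.3]{OA2}. We use these results in the form recalled in \cite[\S8]{Is}; see also \cite[\S4]{Xi}.

\begin{Theorem}[OpenAI]
\label{OA}
\begin{enumerate}
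\item[\upshape(O)] The Zariski closure of $\per$ over $\Qb$ is the orbit $G\cdot\per$.
\item[\upshape(M)] The identity component of the Zariski closure of the Galois image on $H\otimes\Q_2$ is $G_{\Q_2}$.
\end{enumerate}
\end{Theorem}

Finally, let $w=2k$. A \emph{Hodge class} in $M_z$ is a rational vector of type $(k,k)$. The space $T=T_z$ of Hodge classes is stable under $E$. By Lemma~\ref{basic}(i), it is either zero or an $E$-line. In the second case $T_\C\cap M_u=M_u^{k,k}$ for all $u$.

A class in $T(k)=(2\pi i)^kT$ is \emph{absolute} if every automorphism $\sigma$ of $\C$ carries its de Rham component and all its $\ell$-adic components to those of one class in $T_{\sigma z}(k)$. The Galois group of a field of definition acts on the space of absolute classes through a finite quotient, compatibly with all these components; see \cite[\S2]{De} and, for open varieties, \cite{Ja}.

\section{Results: Part 1}
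\label{sec3}

The first theorem says what makes a formula exist. The parameters $a_i$ are arbitrary.

\begin{Theorem}
\label{t1}
For an algebraic number $z\in U$, the following are equivalent\textup:
\begin{enumerate}[\upshape(a)]
\item $z$ is a Ramanujan point\textup;
\item $m=2k+1$ is odd, and $M_z$ contains a nonzero Hodge class\textup;
\item $m=2k+1$ is odd, and an open subgroup of the Galois group fixes a nonzero vector of $M_z\otimes\Q_2(k)$.
\end{enumerate}
When they hold, $j=k$ in every identity \eqref{id}. There is then a polynomial $P_0\in\Qb[x]$ of degree exactly $k$ which gives an identity \eqref{id} on every branch that has one. If $|z|<1$, it satisfies
\begin{equation}
\label{exp}
\Phi_{P_0}(x)=\frac1{(2\pi i)^k}\sum_{r=0}^{2k}\rho_r\,(2\pi ix)^r+O(x^{2k+1})
\quad\text{with}\quad\rho_r\in E .
\end{equation}
\end{Theorem}

Thus the polynomial $P$ in \eqref{id} is an algebraic multiple of $P_0$, plus a polynomial whose series sums to zero. We do not exclude the second term.

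\section{Results: Part 2}
\label{sec4}

The second theorem also holds for arbitrary parameters.

\begin{Theorem}
\label{t2}
The set of Ramanujan points is stable under $\Gal(\Qb/\Q)$. It does not change when the $a_i$ are replaced by the $a_i^{(u)}$. It contains only finitely many points of each degree.
\end{Theorem}

\section{Results: Part 3}
\label{sec5}

The third theorem separates $k\ge2$ from $k=1$. Here $h$ is the absolute logarithmic height.

\begin{Theorem}
\label{t3}
Let the parameters be of Ramanujan type, with $k\ge2$. Let $\Sigma$ be the set of algebraic $z\in U$ for which $M_z(k)$ contains a nonzero absolute Hodge class.
\begin{enumerate}[\upshape(i)]
\item There are constants $c_1,c_2$ such that $h(z)\le c_1[\Q(z):\Q]^{c_2}$ for all $z\in\Sigma$.
\item If ERH holds, then $\Sigma$ is finite.
\end{enumerate}
\end{Theorem}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}
\label{sec6}

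\begin{proof}[Proof of Theorem \textup{\ref{t1}}]
Let $\nu$ be the character by which $G$ acts on $H^1(\mathbb G_m)$. The entry of $\per$ on this summand is $2\pi i$, so the same entry of $g\cdot\per$ is $2\pi i\,\nu(g)$. The $\nu^r$-isotypic part of $M_\C$ is spanned by the rational classes of type $(r,r)$.

Assume (a), and let $\gamma$ be the cycle of the branch in \eqref{id}. By \eqref{torus},
$$
\int_\gamma\omega_P=\beta\,(2\pi i)^{w-j}\quad\text{with}\quad\beta\in\Qb^\times .
$$
This is an algebraic relation among the entries of $\per$. By (O) it holds on the whole orbit:
$$
\int_\gamma g\,\omega_P=\nu(g)^{w-j}\int_\gamma\omega_P\qquad\text{for all }g\in G(\C).
$$
Decompose $\omega_P$ into $G$-isotypic components. Matrix coefficients of non-isomorphic irreducible representations are linearly independent. So the $\nu^{w-j}$-component $\eta$ of $\omega_P$ satisfies
\begin{equation}
\label{eta}
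\int_\gamma\eta=\int_\gamma\omega_P\ne0 .
\end{equation}
Hence $M_z$ has a nonzero rational class of type $(w-j,w-j)$. This forces $w=2j$, and proves (b) with $k=j$. Since $G$ commutes with $E$, we also have $\eta\in M_1^{k,k}$.

Assume (b). The line $M_1^{k,k}=T_\C\cap M_1$ is spanned by a vector $v_1$ defined over $E$. By (O), the orbit contains an algebraic point $g_0\cdot\per$. Its entry $2\pi i\,\nu(g_0)$ is algebraic, and so is the de Rham class
$$
(g_0\cdot\per)^{-1}v_1=\nu(g_0)^{-k}\per^{-1}v_1 .
$$
Therefore $(2\pi i)^kv_1$ is an algebraic de Rham class. It lies in $\Fil^k$ and not in $\Fil^{k+1}$. By Lemma~\ref{basic}(ii), it equals $\omega_{P_0}$ for a polynomial $P_0\in\Qb[x]$ of degree $k$. On the branch with cycle $\gamma$, we obtain
$$
P_0(\theta)F(z)=(2\pi i)^{-k}\int_\gamma v_1\in\pi^{-k}\,\Qb .
$$
By irreducibility, this is nonzero for some branch, which proves (a). By \eqref{eta}, it is nonzero on every branch that has an identity \eqref{id}. The expansion \eqref{exp} is \eqref{periods}, with $\rho_r=\int_{\gamma_r}v_1$.

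Finally, (M) shows that the vectors of $M_z\otimes\Q_2(k)$ fixed by an open subgroup are those of $T(k)\otimes\Q_2$. So (b) and (c) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t2}}]
Condition (c) is preserved when $z$ is conjugated. The space $M_z$ is the same for the parameters $a_i$ and $a_i^{(u)}$. This gives the first two statements.

For the third, let $\Pi$ be the image of $\pi_1(U_E)$ acting on $M\otimes\Q_2$. The geometric fundamental group has an image with perfect Lie algebra, by Lemma~\ref{basic}(iii). Under this hypothesis, Cadoret and Tamagawa \cite[Theorem 1.1]{CT} prove the following. For each $d$, the Galois image at $z$ is open in $\Pi$ for all but finitely many $z$ of degree at most $d$.

Suppose that the image is open at a Ramanujan point. By (c), an open subgroup of the geometric monodromy group then fixes a nonzero vector, because the Tate twist is geometrically trivial. So does the identity component of its Zariski closure. This contradicts Lemma~\ref{basic}(iii).
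\end{proof}

\section{Arithmetic origins of finiteness}
\label{sec7}

This section proves Theorem~\ref{t3}. Throughout, the parameters are of Ramanujan type with $k\ge2$, and $z\in\Sigma$ has degree $d$. The set $\Sigma$ is Galois stable by definition. We call a quantity \emph{polynomially bounded} if it is at most $c_1d^{c_2}$, with constants that depend only on the parameters.

The absolute classes are stable under $E$, so they fill the $E$-line $T(k)$. The Galois group of $E(z)$ acts on this line by roots of unity in $E$. Let $K$ be the fixed field of the kernel. Then $[K:\Q]\le N\varphi d$, and $\Gal(\Qb/K)$ fixes $T(k)\otimes\Q_\ell$ for every $\ell$.

Choose a nonzero class in $T(k)$. Its de Rham component is defined over $K$. The projection of this component to $M_1$ is $\omega_P$, for a polynomial $P\in K[x]$ of degree $k$. The decomposition of de Rham cohomology under the group scheme $\mu_N^m$ is defined over $\Q$. So absoluteness gives, for every embedding $\sigma\colon K\to\C$,
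\begin{equation}
\label{conj}
\omega_{\sigma P}\in(2\pi i)^k\,(M_{\sigma z}\otimes E).
\end{equation}

We first show that $z$ cannot come close to $0$ at a finite place.

\begin{Lemma}
\label{integral}
There is a positive integer $C$ such that $C/z$ is an algebraic integer for every $z\in\Sigma$.
\end{Lemma}

\begin{proof}
Fix a place above $p$ and a prime $\ell\ne p$. Suppose that the Lie algebra of the image of inertia on $M_z\otimes\Q_\ell$ contains an operator $\mathsf N$ which is one nilpotent Jordan block on each $M_u$. Then $\mathsf N$ is skew for the polarization, and it kills a nonzero Hodge class $v$. Since $\ker\mathsf N\subset\operatorname{im}\mathsf N$, we get $\langle v,v\rangle=0$. This is impossible. It remains to find such an $\mathsf N$ when $|z|_p<r_p$, for some $r_p>0$ with $r_p=1$ for $p\nmid N$.

Let $p\nmid N$, and let $R$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. By Lemma~\ref{basic}(iv), our sheaf is lisse on $\operatorname{Spec}R[[t]][1/t]$, where $t$ is the coordinate on $U$. By Abhyankar's lemma, the fundamental group of this scheme is generated by the loop around $t=0$. If $|z|_p<1$, inertia maps to it by the Kummer character of $z$. So $\mathsf N=\log\mathsf m_0$ will do.

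Let $p\mid N$. Pass to a finite cover $U'$ of $U$, over a finite extension of $\Q_p$, on which the representation has pro-$\ell$ image. Enlarge the base field so that a cusp above $0$ is rational. Let $R$ be the ring of integers of its completed maximal unramified extension, with uniformizer $\varpi$. Scale a local parameter $t$ at the cusp so that $\operatorname{Spec}R[[t]][1/pt]$ maps to $U'$.

By Abhyankar's lemma, the pro-$\ell$ fundamental group of this scheme is $\Z_\ell^2$, given by the Kummer characters of $t$ and $\varpi$. Let $\mathsf N_t$ and $\mathsf N_\varpi$ be the logarithms of the two generators. They commute, and $\mathsf N_t$ is a nonzero multiple of $\log\mathsf m_0$. At a point where $t$ has valuation $\mu>0$, the Lie algebra of inertia contains $\mu\mathsf N_t+\mathsf N_\varpi$. This operator is nilpotent by Grothendieck's monodromy theorem. Hence, on each $M_u$, the operator $\mathsf N_\varpi$ is a polynomial in $\mathsf N_t$ without constant term. So $\mu\mathsf N_t+\mathsf N_\varpi$ is one Jordan block for all large $\mu$. Every $z$ close enough to $0$ lifts to such a point.
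\end{proof}

We now recall the theorem of Bombieri and Andr\'e \cite[Theorem E and Ch.~VII, \S5]{An}. Take finitely many $G$-functions in $\Q[[\xi]]$ which form a solution of a linear differential system over $\Q(\xi)$. Let $\xi_0\ne0$ be an ordinary point in a number field $K$. A homogeneous polynomial over $K$ is a \emph{global relation} at $\xi_0$ if it vanishes on the values of the functions at every place where $|\xi_0|$ is less than $1$ and less than their radii of convergence. It is \emph{trivial} if it is the specialization of a homogeneous relation among the functions over $\Qb[\xi]$. The theorem states that a nontrivial global relation of degree $\delta$ implies $h(\xi_0)\le c_1\delta^{c_2}$. The constants depend only on the functions.

\begin{proof}[Proof of Theorem \textup{\ref{t3}(i)}]
Write $\Phi_P(x)=A(x)z^xg(x)$, where
$$
g(x)=\sum_{n=0}^\infty\frac{(a_1+x)_n\dotsb(a_m+x)_n}{(1+x)_n^m}\,P(n+x)\,z^n=\sum_{r\ge0}g_rx^r .
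$$
For $0\le j,r\le w$, let $f_{j,r}(z)$ be the coefficient $g_r$ when $P$ is replaced by $x^j$. The $f_{j,r}$ are $G$-functions. They solve a linear system with no singularity on $U$. For our $P$, the numbers $g_0,\dots,g_w$ are linear forms in the $f_{j,r}(z)$, with coefficients in $K$.

We use the variable $\xi=z/C$. By Lemma~\ref{integral}, no finite place has $|\xi|<1$. So only the embeddings with $|\sigma z|<1$ matter. If there are none, the same lemma gives $h(z)\le\log C$.

\emph{A relation at one embedding.} Let $|\sigma z|<1$, and drop $\sigma$ from the notation. By \eqref{conj} and \eqref{periods}, the series $(2\pi i)^k\Phi_P(x)$ is congruent modulo $x^m$ to a polynomial in $2\pi ix$ over $E$. The parameters are stable under $a\mapsto1-a$, so the reflection formula gives
$$
A(x)A(-x)=\Bigl(\frac{\sin\pi x}{\pi x}\Bigr)^m\prod_{i=1}^m\frac{\sin\pi a_i}{\sin\pi(a_i+x)} .
$$
This is an invertible power series in $2\pi ix$ over $E$. The coefficients of $1$, $x^2$ and $x^4$ in $g(x)g(-x)$ are
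$$
Q_0=g_0^2,\qquad Q_1=2g_0g_2-g_1^2,\qquad Q_2=2g_0g_4-2g_1g_3+g_2^2 .
$$
Since $m\ge5$, it follows that $Q_r\in(2\pi i)^{2r-2k}E$ for $r=0,1,2$. Thus $Q_1^2$ and $Q_0Q_2$ are linearly dependent over $E$.

Pulling back by $\sigma$, we get $(\alpha_\sigma,\beta_\sigma)\in E^2\setminus\{0\}$ such that $\alpha_\sigma Q_1^2+\beta_\sigma Q_0Q_2$ vanishes at the embedding $\sigma$. The product
$$
\mathcal R=\prod_{|\sigma z|<1}\bigl(\alpha_\sigma Q_1^2+\beta_\sigma Q_0Q_2\bigr)
$$
is a global relation of degree at most $4[K:\Q]$. It is a nonzero polynomial in $g_0,\dots,g_4$, because $Q_0,Q_1,Q_2$ are algebraically independent polynomials.

\emph{The relation is nontrivial.} Fix one embedding with $|z|<1$. For $\eta\in M_1$, define $g_\eta\in\C[x]/(x^m)$ by
$$
A(x)z^xg_\eta(x)\equiv\sum_{r=0}^w(2\pi i)^{r-w}x^r\int_{\gamma_r}\eta .
$$
The map $\eta\mapsto g_\eta$ is an isomorphism, and $f_{j,r}(z)$ is the coefficient of $x^r$ in $g_{\theta^j\omega}$.

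Continue the $f_{j,r}$ along a commutator of loops. This leaves $\log z$ unchanged, and replaces each $g_\eta$ by $g_{\lambda\eta}$ for the corresponding monodromy operator $\lambda$. Functional relations survive the continuation. By Lemma~\ref{basic}(iii), the Zariski closure of the group generated by these operators contains $SO(B)$. So if $\mathcal R$ were trivial, then $\mathcal R(g_{\lambda\omega_P})=0$ for all $\lambda\in SO(B)$.

But $\omega_P$ spans $M_1^{k,k}$, so $B(\omega_P,\omega_P)\ne0$. The multiples of the vectors $\lambda\omega_P$ are then dense in $M_1$. The homogeneous polynomial $\mathcal R$ would vanish identically, a contradiction. The theorem of Bombieri and Andr\'e now gives (i).
\end{proof}

Next we bound the Hodge class itself. Let $\Lambda_z$ be the image of $H^w_c(X_z,\Z)$ in $M_z$. Each $\Lambda_z\otimes\Z_\ell$ is Galois stable. Outside a finite set of points, the $\Lambda_z$ form a local system, and we discard those points and their conjugates. We scale the polarization so that it is integral on $\Lambda_z$.

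Call a prime $\fp$ of $K$ \emph{good} if $\fp\nmid N$ and both $z$ and $1-z$ are units at $\fp$. The Frobenius at a good prime fixes $T(k)$. So $1$ is a root of its characteristic polynomial on $M_z(k)$, with multiplicity at least $\varphi$. Call $\fp$ \emph{sharp} if the multiplicity is exactly $\varphi$.

\begin{Lemma}
\label{sharp}
Assume ERH. There are two sharp primes, of different residue characteristics, whose norms are polynomially bounded.
\end{Lemma}

\begin{proof}
For $\tau\in\Gal(\Qb/K)$, let $f(\tau)$ be the $\varphi$th derivative at $X=1$ of $\det(X-\tau)$ on $M_z\otimes\Q_2(k)$. A good prime is sharp exactly when $f$ is nonzero at its Frobenius.

The function $f$ is not identically zero. Indeed, the Zariski closure of the Galois image contains the Hodge--Tate cocharacter at a place above $2$ \cite{Se1}. By Lemma~\ref{basic}(i), the weights of this cocharacter are $-k,\dots,k$, each with multiplicity $\varphi$. A general element of its image therefore has $f\ne0$.

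We now use Faltings' argument \cite{Fa}. Let $\mathcal A$ be the $\Z_2$-algebra spanned by the Galois image on the exterior algebra of $\Lambda_z\otimes\Z_2(k)$. Its rank is bounded independently of $z$. The function $f$ is a combination of traces on exterior powers, so it extends to a nonzero linear form on $\mathcal A$.

Let $L/K$ be the extension cut out by the map to $(\mathcal A/2\mathcal A)^\times$. Its degree is bounded. Take any set of good primes whose Frobenius classes cover $\Gal(L/K)$. By Nakayama's lemma, their Frobenius elements, with all conjugates, span $\mathcal A$. Hence one of these primes is sharp.

Let $\Psi\in\Z[X]$ be the minimal polynomial of $z$. Let $\mathcal P$ be the set of primes dividing $N$, or the leading coefficient or discriminant of $\Psi$, or $\Psi(0)\Psi(1)$. Then
$$
\sum_{p\in\mathcal P}\log p=O\bigl(d^2(h(z)+1)\bigr),
$$
which is polynomially bounded by part (i). Primes not above $\mathcal P$ are good. The extension $L/\Q$ is unramified outside $\mathcal P$, because $L/E(z)$ is cut out by the $2$-adic representation and $N$ is even. So $\log|\operatorname{disc}L|$ is polynomially bounded \cite[\S1]{Se2}.

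Under ERH, the number of primes of $K$ of norm at most $x$ in a conjugacy class $\mathcal C$ is
$$
\frac{|\mathcal C|}{[L:K]}\Bigl(\operatorname{Li}(x)+O\bigl(\sqrt x\,(\log|\operatorname{disc}L|+[L:\Q]\log x)\bigr)\Bigr)
$$
by \cite[Th\'eor\`eme 4]{Se2}. For a polynomially bounded $x$, this exceeds the number of primes of $K$ above $\mathcal P$ and above any one further rational prime. Apply the preceding argument twice, excluding the first residue characteristic the second time.
\end{proof}

\begin{Lemma}
\label{small}
Assume ERH. There is a nonzero Hodge class $v\in\Lambda_z$ with $|\langle v,v\rangle|$ polynomially bounded.
\end{Lemma}

\begin{proof}
Let $\fp$ be a sharp prime of norm $q$ above $p$, with Frobenius $\tau$. Its characteristic polynomial on $M_z(k)$ is $(X-1)^\varphi\psi(X)$, where $\psi\in\Z[1/p][X]$ and $\psi(1)\ne0$. By Lemma~\ref{basic}(iv),
$$
D_\fp=q^{k\deg\psi}\,\psi(1)
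$$
is a nonzero integer of absolute value at most $(2q^k)^{\deg\psi}$.

Let $\pr$ be the orthogonal projection onto $T$, and let $\ell\ne p$. The operator $\tau$ fixes $T(k)\otimes\Q_\ell$, and has characteristic polynomial $\psi$ on the orthogonal complement. Hence
$$
\psi(\tau)=\psi(1)\pr .
$$
The left-hand side preserves $\Lambda_z\otimes\Z_\ell(k)$. So $D_\fp\pr$ preserves $\Lambda_z\otimes\Z_\ell$ for all $\ell\ne p$. Using both primes of Lemma~\ref{sharp}, we get a polynomially bounded positive integer $D$ such that $D\pr$ preserves $\Lambda_z$.

Put $\Lambda_T=\Lambda_z\cap T$. This sublattice is primitive, so its dual is $\pr(\Lambda_z^\vee)$. There is a fixed positive integer $D_0$ with $D_0\Lambda_z^\vee\subset\Lambda_z$. Then $DD_0\Lambda_T^\vee\subset\Lambda_T$, so the discriminant of $\Lambda_T$ is at most $(DD_0)^\varphi$ in absolute value. The form is definite on $T$, and Minkowski's theorem supplies $v$.
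\end{proof}

The last lemma says that few points have a small Hodge class.

\begin{Lemma}
\label{count}
For $Y\ge1$, consider the points $z\in U(\C)$ such that $|\log|z||\le Y$ and $|\log|1-z||\le Y$, and such that $\Lambda_z$ contains a nonzero Hodge class with $|\langle v,v\rangle|\le Y$. For every $\varepsilon>0$, their number is $O_\varepsilon(Y^\varepsilon)$.
\end{Lemma}

\begin{proof}
Cover $U(\C)$ by finitely many closed discs and small sectors at the punctures. On each piece $\Omega$, choose a flat basis of the lattice. The solutions of the hypergeometric equations are definable on $\Omega$ in the structure $\mathbb R_{\mathrm{an},\exp}$. So is the set
$$
\mathcal Z=\{(v,z):\ v\in M_{\mathbb R}\setminus\{0\},\ z\in\Omega,\ v\in\Fil^kM_z\}.
$$
A Hodge class has squared Hodge norm $|\langle v,v\rangle|$. By Schmid's norm estimates \cite[Theorem 6.6]{Sc}, applied to the dual basis, the flat coordinates of our classes are integers bounded by a constant times a fixed power of $Y$.

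Suppose the lemma is false. The counting theorem of Pila and Wilkie, in the form \cite[Corollary 7.2]{HP}, then gives a real analytic arc $(v(t),z(t))$ in some $\mathcal Z$. On this arc $v(t)$ is semialgebraic and $z(t)$ is not constant.

Choose $u$ such that the component $v_u(t)$ in $M_u$ is not identically zero. As $v$ is real, $v_u$ lies in $M_u^{k,k}$. So $B(v_u,v_u)\ne0$ as a function of $t$. Let $W(z)$ be the matrix of the basis $\omega_u,\dots,\theta^w\omega_u$ in flat coordinates. We compute transcendence degrees over $\C$ in the field of germs of meromorphic functions of $t$.

The equation is Fuchsian, so its differential Galois group is the Zariski closure of the monodromy group. Since $z(t)$ is not constant,
$$
\operatorname{trdeg}\C\bigl(z,W(z)\bigr)=1+\dim SO_m .
$$
On the other hand, $\C(z,v_u)$ has transcendence degree at most $2$, because $v_u$ is algebraic over $\C(t)$. In the basis $\theta^j\omega_u$, the form $B$ has a Gram matrix $B_z$ with entries in $\C(z)$. The matrix $W$ is an isometry from $B_z$ to $B$, and the variety of such isometries has dimension $\dim SO_m$.

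The map $W\mapsto W^{-1}v_u$ sends this variety onto the quadric $B_z(y,y)=B(v_u,v_u)$, with fibres of constant dimension. The quadric has dimension $2k$. Its intersection with the $(k+1)$-dimensional coordinate subspace $\Fil^k$ has dimension at most $k$. Our $W^{-1}v_u$ lies in this intersection. Therefore
$$
\operatorname{trdeg}\C\bigl(z,v_u,W(z)\bigr)\le2+\dim SO_m-k .
$$
The two counts give $k\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t3}(ii)}]
All $d$ conjugates of $z$ lie in $\Sigma$. By Lemma~\ref{small}, each of them carries a Hodge class of polynomially bounded size. By Liouville's inequality and part (i), the numbers $|\log|\sigma z||$ and $|\log|1-\sigma z||$ are polynomially bounded too. Lemma~\ref{count} gives
$$
d=O_\varepsilon\bigl((c_1d^{c_2})^\varepsilon\bigr).
$$
Taking $\varepsilon$ small, we find that $d$ is bounded. Then $h(z)$ is bounded by part (i), and $\Sigma$ is finite by Northcott's theorem.
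\end{proof}

\section{Special cases}
\label{sec8}

\begin{Example}
At an algebraic point $z\ne0,1$, no series of even order gives a formula \eqref{id}. For instance,
$$
\sum_{n=0}^\infty\frac{(\frac12)_n^4}{n!^4}\,P(n)\,z^n,\qquad 0<|z|<1,
$$
is never a nonzero algebraic multiple of an integer power of $\pi$. Likewise, the series in \eqref{gu} cannot be made to give $1/\pi$ or $1/\pi^3$ by changing $P$ and $z$.
\end{Example}

\begin{proof}
By Theorem~\ref{t1}, a formula requires $m=2j+1$.
\end{proof}

\begin{Example}
A formula \eqref{form} with $(s_1,s_2)=(\frac12,\frac15)$ forces one with $(s_1,s_2)=(\frac12,\frac25)$, at the same $z$ and for the same branch.
\end{Example}

\begin{proof}
Take $N=10$ and $u=3$. The cycle $\gamma$ of the branch is rational. If it is nonzero on $T_\C\cap M_1$, then it is nonzero on the conjugate line $T_\C\cap M_u$. Now use the proof of Theorem~\ref{t1}.
\end{proof}

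\begin{Example}
Theorem~\ref{t3}(ii) is false for $k=1$ and $s_1\in\{\frac12,\frac13,\frac14,\frac16\}$. By Clausen's formula, the motive is built from the symmetric square of an elliptic curve. Every singular modulus gives an algebraic class in it. The proof uses $k\ge2$ twice: to eliminate $\pi$ between $Q_0$, $Q_1$ and $Q_2$, and in the last line of Lemma~\ref{count}.
\end{Example}

\section{Applications}
\label{sec9}

Parameters of Ramanujan type are \emph{defined over $\Q$} if the $a_i^{(u)}$ are a permutation of the $a_i$ for every $u$. For each $k$ there are finitely many such sets. For $k=2$ they are the fourteen hypergeometric families searched in \cite{AG}. Theorems \ref{t1}, \ref{t2} and \ref{t3} give the following at once.

\begin{Corollary}
Fix $k\ge2$, and let the parameters range over the sets defined over $\Q$.
\begin{enumerate}[\upshape(i)]
\item For each $d$, formulas \eqref{form} exist at only finitely many $z$ of degree at most $d$.
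\item Assume ERH, and assume that the Hodge classes in the $M_z$ are absolute, as the Hodge conjecture predicts. Then formulas \eqref{form} exist at only finitely many algebraic $z$ in all.
\end{enumerate}
\end{Corollary}

Finally, Theorem~\ref{t1} explains the abelian factor observed in the $L$-functions of~\cite{DPVZ}. At a Ramanujan point, $T\otimes\Q_2$ is a Galois stable summand of $M_z\otimes\Q_2$. So each $m$-dimensional constituent is the sum of a character $\chi(-k)$, with $\chi$ of finite order, and a representation of dimension $2k$. Its $L$-function over $E(z)$ therefore has the factor $L(\chi,s-k)$.

\end{document}
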